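\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathcal{D}}
\newcommand\N{\mathcal{N}}
\newcommand\uns{\underline{s}}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}

\title[Persistence under climate change: a direct proof]
{A direct proof of persistence in a predator-prey system with climate change
and local or nonlocal dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a predator and a prey whose habitat shifts at a constant speed.
For local diffusion, Choi, Giletti and Guo proved that the solution converges to
the co-existence state in all frames which move faster than the climate and slower
than the maximal speeds of both species. We give a short and self-contained proof
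of this theorem. The survival of each species follows from one ordinary differential
inequality, for a moving average of the logarithm of its density plus a bounded
correction. No compactness argument, entire solution or scalar spreading theorem is
used. The proof therefore extends to nonlocal dispersal, with no restriction on the
dispersal rates or on the strength of predation.
\end{abstract}

\maketitle

\section{Introduction}

When the climate displaces the habitat of a species, the population has to spread
fast enough to follow it. A standard model for this situation is
\[
u_t=du_{xx}+u[\alpha(x-st)-u],\quad x\in\R,\ t>0,
\]
where $s>0$ is the speed of the climate and the growth rate $\alpha$ changes sign.
We refer to \cite{bdnz} for a bounded favorable region, to \cite{lbsf} for an
unbounded one, and to \cite{lwz} for nonlocal dispersal. These works rely on the
comparison principle, which is lost once a predator is added.

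Choi, Giletti and Guo \cite{cgg} studied the predator-prey system
\begin{equation}\label{pp}
\begin{cases}
u_t=\D_1u+r_1u[\alpha(x-st)-u-av], & x\in\R,\ t>0,\\
v_t=\D_2v+r_2v[-1+bu-v], & x\in\R,\ t>0,
\end{cases}
\end{equation}
in which $u$ is the density of the prey and $v$ that of the predator. The dispersal
is either \emph{local} or \emph{nonlocal}, that is,
\[
\D_i\varphi=d_i\varphi_{xx}\quad(i=1,2)\qquad\text{or}\qquad
\D_i\varphi=d_i\N_i[\varphi]:=d_i(J_i*\varphi-\varphi)\quad(i=1,2).
\]
As in \cite{cgg}, the constants $d_i,r_i,a,b,s$ are positive, and
\begin{enumerate}
\item[($\alpha$)] $\alpha$ is continuous and nondecreasing, with
$-\infty<\alpha(-\infty)<0$ and $\alpha(\infty)=1$;
\item[(J)] each $J_i$ is a continuous even probability density with compact support.
\end{enumerate}
Their main persistence result \cite[Theorem 2.7]{cgg} describes the solution in the
region where both species survive, in the local case. This is the theorem which we
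prove anew. Their results on forced waves and on the remaining regions are neither
used nor revisited here.

The original proof adapts the method of Ducrot, Giletti and Matano \cite{dgm}. For
each species it bounds an upper limit along rays, then a lower limit along rays,
and then a lower limit in a cone. Each of these six steps is an argument by
contradiction on limits of translated solutions. The proof also imports a
persistence lemma from \cite{dgm}, the spreading theorem of Aronson and Weinberger
\cite{aw}, and a classification of entire solutions from \cite{dggs}.

The shortest approach to such problems that we know of is due to Ducrot and Jin
\cite{dj}, and was recently applied to shifting environments by Jin \cite{jin}.
It derives pointwise estimates such as $1-u\le\delta+M_\delta v$, again by passing
to entire solutions, and then invokes a spreading theorem for a scalar KPP equation.
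A further limiting argument identifies the state behind the front. In \cite{jin} the
prey is uniformly positive from the outset, which is not the case in \eqref{pp}.

All these limiting arguments need compactness, and for this reason the nonlocal
version of the theorem was left open in \cite{cgg}. Zhao and Yuan \cite{zy}
obtained the persistence of both species when $d_1,d_2$ are large and $J_i,\alpha$
are of class $C^1$. Tao, Li, Ruan and Xu \cite{tlrx} allow all dispersal rates by a
Hamilton-Jacobi method, but they assume a positive $\alpha$, weak predation and a
faster prey, and they bound the speed of the predator only from above.

\section{Main results}

Throughout, $b>1$ and the initial data are continuous functions with
\begin{equation}\label{ic}
0\le u_0\le1,\quad 0\le v_0\le b-1,\quad u_0\not\equiv0,\quad v_0\not\equiv0.
\end{equation}
It is standard that \eqref{pp} then has a unique bounded solution, and that
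$0\le u\le 1$ and $0\le v\le b-1$. The co-existence state is
\[
(u_*,v_*):=\left(\frac{1+a}{1+ab},\frac{b-1}{1+ab}\right).
\]

\subsection{The local case}
The maximal speeds of the prey and of the predator are
\[
s^*:=2\sqrt{d_1r_1},\qquad s_*:=2\sqrt{d_2r_2(b-1)}.
\]

\begin{theorem}\label{main}
Let $(u,v)$ solve \eqref{pp} with local dispersal and initial data satisfying
\eqref{ic}. If $s<\uns:=\min\{s^*,s_*\}$, then for any $\eta\in(0,(\uns-s)/2)$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{(s+\eta)t\le x\le(\uns-\eta)t}
\big(|u(x,t)-u_*|+|v(x,t)-v_*|\big)=0.
\end{equation}
\end{theorem}

This is \cite[Theorem 2.7]{cgg}, except that the initial data need not have
compact support.

The idea of the proof is visible without dispersal and with $\alpha\equiv1$, where
\begin{align*}
\frac{d}{dt}\Big(\ln u-\frac{ar_1}{r_2}\,v\Big)&=r_1\big[1-(1+abv)u+av^2\big],\\
\frac{d}{dt}\Big(\ln v+\frac{br_2}{r_1}\ln u\Big)&=r_2\big[b-1-(1+ab)v\big].
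\end{align*}
Thus, after a correction, the logarithm of a rare species grows at least at about
the rate $r_1$ or $r_2(b-1)$, \emph{whatever the density of the other species}.
The first correction is bounded, and so is the second once the prey is known to
survive. Dispersal and drift have almost no effect on a bounded function averaged
over a wide window. Hence the same computation applies to \eqref{pp} in a moving
frame, and it gives the sharp speeds.

The tools have classical origins. Combinations of logarithms are the average
Lyapunov functions of permanence theory \cite{hof,hut}. Weighted spatial averages
of the logarithm of a solution go back to Nash \cite{nash} and Moser \cite{moser},
and Lemmas~\ref{log} and~\ref{nlog} below are explicit inequalities of
Donsker-Varadhan type \cite{dv}. Lemma~\ref{harnack} is an elementary relative of
the same-time Harnack inequality in \cite{abr}. The last step uses Volterra's
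Lyapunov function with a cut-off, as was done for entire solutions in \cite{dggs};
see also \cite{gps} for nonlocal dispersal. None of these results is assumed below.

\subsection{The nonlocal case}
Here the maximal speeds are
\begin{equation}\label{nspeed}
\begin{aligned}
s^*&:=\inf_{\lambda>0}\frac{d_1(\int_\R J_1(y)e^{\lambda y}dy-1)+r_1}{\lambda},\\
s_*&:=\inf_{\lambda>0}\frac{d_2(\int_\R J_2(y)e^{\lambda y}dy-1)+r_2(b-1)}{\lambda}.
\end{aligned}
\end{equation}

\begin{theorem}\label{nmain}
Theorem~\ref{main} also holds for nonlocal dispersal, with $s^*$ and $s_*$ given
by \eqref{nspeed}.
\end{theorem}

In \cite[Theorems 2.5 and 2.6]{cgg}, positive lower bounds were obtained in narrower
cones and under the condition $ab<1$. Theorem~\ref{nmain} needs neither this
condition nor the additional hypotheses of \cite{zy}.

\medskip
\noindent\textbf{Plan of the paper.}
The whole proof of Theorem~\ref{main} is in \S3. In \S4 we supply the additional
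estimates needed for Theorem~\ref{nmain}.

\section{Spreading dynamics: the local case}\label{sec:local}

Set $\omega(x,t):=1-\alpha(x-st)\ge0$ and
\[
f:=r_1(1-\omega-u-av),\qquad g:=r_2(-1+bu-v).
\]
To treat both species at once, we let $(z,q,\D,d,r,c_z)$ stand for either
\[
(u,f,\D_1,d_1,r_1,s^*)\qquad\text{or}\qquad(v,g,\D_2,d_2,r_2(b-1),s_*).
\]
Then $z_t=\D z+qz$, $0\le z\le b$ and $|q|\le M$, where $M$ depends only on the
coefficients of \eqref{pp}. If $P_\tau$ is the kernel of $e^{\tau\D}$, then
Duhamel's formula for $e^{\pm Mt}z$ gives
\begin{equation}\label{kernel}
e^{-M\tau}P_\tau*z(\cdot,t)\le z(\cdot,t+\tau)\le e^{M\tau}P_\tau*z(\cdot,t),
\quad t\ge0,\ \tau>0.
\end{equation}
In particular, $z>0$ for $t>0$. We also note that
\begin{equation}\label{convex}
\Phi'(z)\,\D z\le\D[\Phi(z)]\quad\text{for any smooth convex $\Phi$ on $(0,\infty)$.}
\end{equation}

Below, $K$ and $K'$ are compact intervals, and $K\Subset K'$ means that $K$ lies in
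the interior of $K'$. A property holds \emph{eventually over $K$} if there is $T$
such that it holds whenever $t\ge T$ and $x/t\in K$. By ($\alpha$), if
$K\subset(s,\infty)$ then $\omega\to0$ as $t\to\infty$, uniformly for $x/t\in K$.
The letter $C$ denotes constants independent of $x$, $t$, and of the parameters
$R$ and $c\in K$ introduced next.

\subsection{Moving averages}
For $R\ge1$, let
\begin{equation}\label{cos}
w(x):=\frac1R\cos^2\Big(\frac{\pi x}{2R}\Big)\ \text{ for }|x|\le R,
\qquad w(x):=0\ \text{ for }|x|>R.
\end{equation}
This weight satisfies
\begin{equation}\label{weight}
0\le w\le\mathbf 1_{[-R,R]},\qquad\int_\R w=1,\qquad
\|w'\|_{L^1}+\|\D_1w\|_{L^1}+\|\D_2w\|_{L^1}\le\frac CR.
\end{equation}
The average of a function $h$ in the frame with speed $c$ is
\[
\av h(t):=\int_\R w(x)h(ct+x,t)\,dx.
\]
Omitting the argument $(ct+x,t)$ and integrating by parts, we have for $j=1,2$
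\begin{equation}\label{deriv}
\av h'=\av{h_t}-c\int_\R w'h=\av{h_t-\D_jh}+\int_\R(\D_jw-cw')h.
\end{equation}

Our first lemma is the only place where the value of $c_z$ matters.

\begin{lemma}\label{log}
Let $K\subset(0,c_z)$. There is $\gamma>0$ such that, for all large $R$,
\begin{equation}\label{logineq}
\av{\ln z}'\ge\av q-r+3\gamma\quad\text{for all $c\in K$ and $t>0$.}
\end{equation}
\end{lemma}

\begin{proof}
The function $\ell:=\ln z$ solves $\ell_t=d\ell_{xx}+d\ell_x^2+q$. Integrating by
parts and completing the square, we get
\[
\av\ell'-\av q=\int_{-R}^R\big[dw\ell_x^2+(cw-dw')\ell_x\big]
\ge-\int_{-R}^R\frac{(cw-dw')^2}{4dw}=-\frac{c^2}{4d}-\frac{d\pi^2}{4R^2}.
\]
Since $c_z^2=4dr$, we may take $4\gamma:=r-\max_{c\in K}c^2/(4d)>0$.
\end{proof}

The second lemma passes from averages to point values.

\begin{lemma}\label{harnack}
For any $R\ge1$ and $\delta>0$ there is $\theta(R,\delta)>0$ such that, for all $c$
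and all $t\ge1$,
\[
\av z(t)\ge\delta\quad\Longrightarrow\quad
\min_{|x|\le R}z(ct+x,t)\ge\theta(R,\delta).
\]
\end{lemma}

\begin{proof}
We use only that $P_1$ is a probability measure with $P_1(dy)\ge p(y)\,dy$ for some
positive continuous function $p$. Choose $\rho$ with
$be^MP_1(\{|y|>\rho\})\le\delta/2$, and set $\zeta(y):=z(ct+y,t-1)$. The upper bound
in \eqref{kernel}, together with \eqref{weight}, yields
\[
\delta\le e^M\iint w(x)\zeta(x-y)\,dx\,P_1(dy)
\le\frac\delta2+e^M\int_{-R-\rho}^{R+\rho}\zeta.
\]
The lower bound in \eqref{kernel} then gives, for $|x|\le R$,
\[
z(ct+x,t)\ge e^{-M}\int_{-R-\rho}^{R+\rho}p(x-y)\zeta(y)\,dy
\ge\frac{\delta}{2}\,e^{-2M}\min_{|y|\le2R+\rho}p(y).\qedhere
\]
\end{proof}

Together, they give a criterion for survival.

\begin{lemma}\label{crit}
Let $K\Subset K'\subset(s,c_z)$. Suppose that there are a function $h$, an index
$j\in\{1,2\}$ and constants $A,B>0$ such that, eventually over $K'$,
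\begin{equation}\label{corr}
|h|\le B\qquad\text{and}\qquad q+h_t-\D_jh\ge r-A(z+\omega).
\end{equation}
Then $z\ge\kappa$ eventually over $K$, where $\kappa>0$ depends only on $K$, $A$,
$B$ and the coefficients of \eqref{pp}.
\end{lemma}

\begin{proof}
For $c\in K$, set $Y:=\av{\ln z+h}$. For any fixed $R$ and all large $t$, uniformly
in $c\in K$, the inequalities \eqref{corr} hold on $|x-ct|\le2R$. Then
\eqref{weight}, \eqref{deriv} and \eqref{logineq} give
\[
Y'\ge3\gamma-\frac{CB}{R}-A\av\omega-A\av z.
\]
Hence we can fix first $R$ and then $T\ge1$, both independent of $c$, such that
\begin{equation}\label{ode}
Y'\ge2\gamma-A\av z\quad\text{for }t\ge T.
\end{equation}

Let $\theta:=\theta(R,\gamma/A)$. At any time $t\ge T$ when $Y<\ln\theta-B$, we have
$\av{\ln z}<\ln\theta$. Thus $\av z<\gamma/A$ by Lemma~\ref{harnack}, and
$Y'\ge\gamma$ by \eqref{ode}. It follows that
\[
Y(t)\ge\min\{Y(T)+\gamma(t-T),\ \ln\theta-B\}\quad\text{for }t\ge T.
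\]
As $z(\cdot,T)$ is positive and continuous, $Y(T)$ is bounded below uniformly in
$c\in K$. So $Y\ge\ln\theta-B$ after a time independent of $c$, and Jensen's
inequality gives
\[
\av z\ge e^{\av{\ln z}}\ge e^{Y-B}\ge\theta e^{-2B}.
\]
By Lemma~\ref{harnack} again, $z(ct,t)\ge\kappa:=\theta(R,\theta e^{-2B})$ from that
time on.
\end{proof}

\subsection{Survival of the prey and of the predator}
We now insert the two corrections announced in \S2.

\begin{theorem}\label{survival}
The following hold, with constants $\kappa_1,\kappa_2>0$ which depend on $K$ but not
on the initial data.
\begin{enumerate}
\item[(i)] If $K\subset(s,s^*)$, then $u\ge\kappa_1$ eventually over $K$.
This remains true if $v_0\equiv0$.
\item[(ii)] If $K\subset(s,\uns)$, then $v\ge\kappa_2$ eventually over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The function $h:=-(ar_1/r_2)v$ satisfies $|h|\le ar_1(b-1)/r_2$ and
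\[
f+h_t-\D_2h=r_1\big[1-\omega-(1+abv)u+av^2\big]\ge r_1-r_1(1+ab^2)(u+\omega).
\]
Hence Lemma~\ref{crit} applies with $z=u$.

(ii) Take $K\Subset K'\subset(s,\uns)$. By (i), the function $h:=(br_2/r_1)\ln u$ is
bounded eventually over $K'$, by a constant independent of the initial data.
By \eqref{convex} with $\Phi=-\ln$,
\[
g+h_t-\D_1h\ge g+\frac{br_2}{r_1}f=r_2\big[b-1-b\omega-(1+ab)v\big].
\]
Hence Lemma~\ref{crit} applies with $z=v$ and $A=r_2b(1+a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:conv}
Let $K\Subset K'\subset(s,\uns)$. Define $E:=E_1+E_2$, where
\[
E_1:=\frac b{r_1}\Big(u-u_*-u_*\ln\frac u{u_*}\Big)\ge0,\qquad
E_2:=\frac a{r_2}\Big(v-v_*-v_*\ln\frac v{v_*}\Big)\ge0.
\]
We have $f/r_1=-\omega-(u-u_*)-a(v-v_*)$ and $g/r_2=b(u-u_*)-(v-v_*)$. Therefore,
by \eqref{convex} and $u_*\le1$,
\begin{align*}
E_t-\D_1E_1-\D_2E_2&\le\frac b{r_1}(u-u_*)f+\frac a{r_2}(v-v_*)g\\
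&\le-b(u-u_*)^2-a(v-v_*)^2+b\omega.
\end{align*}
Set $Q:=(u-u_*)^2+(v-v_*)^2$. By Theorem~\ref{survival} and Taylor's formula,
$C^{-1}Q\le E\le CQ$ eventually over $K'$. Thus there is $\beta>0$ such that,
eventually over $K'$,
\begin{equation}\label{lyap}
E\le C\qquad\text{and}\qquad E_t+\beta E\le\D_1E_1+\D_2E_2+b\omega.
\end{equation}

Fix $R$. For $x/t\in K$ and $t$ large, \eqref{lyap} holds on the whole rectangle
$[x-2R,x+2R]\times[t-\sqrt t,t]$. We convolve it in space with the weight
\eqref{cos}, for which $\|\D_iw\|_{L^1}\le C/R^2$, and integrate over
$[t-\sqrt t,t]$. This gives
\[
(w*E)(x,t)\le Ce^{-\beta\sqrt t}+\frac C{R^2}+o(1)\quad\text{as }t\to\infty,
\]
uniformly for $x/t\in K$. If $R\ge2\rho$, then $w\ge1/(2R)$ on $[-\rho,\rho]$, so
that $\int_{x-\rho}^{x+\rho}E\le2R\,(w*E)(x,t)$. Letting $t\to\infty$ and then
$R\to\infty$, we obtain
\begin{equation}\label{L1}
\lim_{t\to\infty}\ \sup_{x/t\in K}\int_{x-\rho}^{x+\rho}E(y,t)\,dy=0
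\quad\text{for every }\rho>0.
\end{equation}

Finally, $u_x$ and $v_x$ are bounded for $t\ge1$, by Duhamel's formula and
$\|\partial_xP_\tau\|_{L^1}\le C/\sqrt\tau$. Hence $Q$ is Lipschitz in $x$,
uniformly for $t\ge1$. Since $Q\le CE$, it follows from \eqref{L1} that $Q\to0$
uniformly for $x/t\in K$. The choice $K=[s+\eta,\uns-\eta]$ gives \eqref{conv}.
\qed

\section{Spreading dynamics: the nonlocal case}

Now $\D_i=d_i\N_i$ and the speeds are given by \eqref{nspeed}. We keep the notation
of \S\ref{sec:local}, write $J$ for the dispersal kernel of $z$, and fix $L\ge1$
such that $J_1$ and $J_2$ vanish outside $[-L,L]$. We always take $R\ge L$.

Inequality \eqref{convex} still holds, because a convex function lies above its
tangents. The identity \eqref{deriv} holds for any Lipschitz weight with compact
support, because $J_j$ is even. The bounds \eqref{kernel} hold with the probability
measures
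\[
P_\tau=e^{-d\tau}\Big(\delta_0+\sum_{n\ge1}\frac{(d\tau)^n}{n!}J^{*n}\Big).
\]
The series converges uniformly, so its sum is continuous. Moreover
$J*J(0)=\int J^2>0$, so $J*J>0$ on some interval $(-\varepsilon,\varepsilon)$, and
$J^{*2n}>0$ on $(-n\varepsilon,n\varepsilon)$. The sum is therefore positive
everywhere, and Lemma~\ref{harnack} holds with the same $\theta$ for all weights
satisfying \eqref{weight}.

\subsection{Survival of both species}
To replace Lemma~\ref{log}, we design a weight for which the drift term cancels
against the linear part of the dispersal term.

\begin{lemma}\label{nlog}
Let $K\subset(0,c_z)$. There is $\gamma>0$ such that, for all large $R$ and every
$c\in K$, some Lipschitz weight $w=w_{R,c}$ satisfies \eqref{weight} and
\eqref{logineq}.
\end{lemma}

\begin{proof}
Let $\Lambda(\lambda):=d(\int_\R J(y)e^{\lambda y}dy-1)$. Since $\Lambda'(0)=0$ and
$\Lambda''\ge d\int y^2J>0$, the equation $\Lambda'(\lambda)=c$ has a unique
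solution $\lambda>0$, which is continuous in $c$. By \eqref{nspeed}, there is
$\gamma>0$ such that
\begin{equation}\label{legendre}
\Lambda(\lambda)-\lambda c\ge-r+\lambda(c_z-c)\ge-r+4\gamma\quad\text{for all }c\in K.
\end{equation}
The function $k(y):=dJ(y)e^{\lambda y}$ satisfies $\int k=\Lambda(\lambda)+d$,
$\int yk=c$, and $k(y)\ge k(-y)$ for $y\ge0$. Let $I:=(-R,R)$ and define
\[
W(x):=\frac1c\int_0^L\min\{y,R-|x|\}\,[k(y)-k(-y)]\,dy\quad\text{for }x\in I,
\]
with $W:=0$ elsewhere. Then $W$ is Lipschitz, nonincreasing in $|x|$, and
\[
\min\{1,(R-|x|)/L\}\le W(x)\le1\quad\text{for }x\in I.
\]
Consequently $m:=\int W\in[2R-L,2R]$, $\|W'\|_{L^1}=2$ and $\int_I\ln W\ge-2L$.
The weight $w:=W/m$ satisfies \eqref{weight}, since
$\|\N_j[w]\|_{L^1}\le L\|w'\|_{L^1}$.

As $k(y)-k(-y)$ is odd and $R\ge L$, we have on $I$
\[
cW'(x)=-\operatorname{sgn}(x)\int_{R-|x|}^\infty[k(y)-k(-y)]\,dy
=\int_I[k(y-x)-k(x-y)]\,dy.
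\]
With $\ell(x):=\ln z(ct+x,t)$, this implies
\begin{equation}\label{cancel}
c\int_IW'\ell=\iint_{I\times I}k(x-y)[\ell(y)-\ell(x)]\,dy\,dx.
\end{equation}
On the other hand, the equation for $z$ and \eqref{deriv} give
\[
m\big(\av{\ln z}'-\av q\big)
=\iint_{I\times\R}dJ(x-y)W(x)e^{\ell(y)-\ell(x)}\,dy\,dx-dm-c\int_IW'\ell.
\]
We discard the part $y\notin I$ of the double integral. Since $e^\xi\ge1+\xi$, the
integrand is at least
\[
k(x-y)\big[1-\lambda(x-y)+\ln W(x)+\ell(y)-\ell(x)\big].
\]
By \eqref{cancel}, all terms containing $\ell$ cancel, and we are left with
\[
m\big(\av{\ln z}'-\av q\big)
\ge\iint_{I\times I}k(x-y)\big[1-\lambda(x-y)+\ln W(x)\big]\,dy\,dx-dm.
\]
The term with $\ln W$ is at least $-2L\int k$. In the other terms, the integral in
$y$ equals $\Lambda(\lambda)+d-\lambda c$ when $|x|\le R-L$, and it is bounded for
the remaining $x$. As $|m-2R|\le L$, the right-hand side is at least
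$m[\Lambda(\lambda)-\lambda c]-C$. Dividing by $m\ge R$ and using \eqref{legendre},
we obtain \eqref{logineq} for large $R$.
\end{proof}

The proofs of Lemma~\ref{crit} and Theorem~\ref{survival} use the dispersal and the
weight only through \eqref{convex}, \eqref{weight}, \eqref{deriv}, \eqref{logineq}
and Lemma~\ref{harnack}. Note that $\D_jw$ is now supported in $[-2R,2R]$, which
was allowed for. Hence Theorem~\ref{survival} holds for nonlocal dispersal. In
particular, it contains \cite[Theorems 2.5 and 2.6]{cgg}.

\subsection{Proof of Theorem~\ref{nmain}}
We return to the weight \eqref{cos}. Since $J_i$ is even, Taylor's formula gives
$\|\N_i[w]\|_{L^1}\le L^2\|w''\|_{L^1}\le C/R^2$. The argument of \S\ref{sec:conv}
thus proves \eqref{lyap} and \eqref{L1} for all compact subintervals of $(s,\uns)$.
Only the final gradient bound has to be replaced.

Let $K:=[s+\eta,\uns-\eta]\Subset K'\subset(s,\uns)$. By \eqref{lyap} and
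$0\le E_i\le E$, we have eventually over $K'$
\[
E_t(x,t)+\beta E(x,t)\le C\int_{x-L}^{x+L}E(y,t)\,dy+b\omega(x,t).
\]
By \eqref{L1} for $K'$, the right-hand side tends to $0$ uniformly for $x/t\in K'$.
Integrating over $[t-\sqrt t,t]$ with $x$ fixed, we find
$E(x,t)\le Ce^{-\beta\sqrt t}+o(1)$ uniformly for $x/t\in K$. Since $Q\le CE$, this
proves \eqref{conv}. \qed

\end{document}
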